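# Sharp bounds for the distance and the reversing complexity of reduced expressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Autord and Dehornoy proved that the largest braid-move distance between two reduced expressions of a permutation in $S_n$ lies asymptotically between $n^4/8$ and $n^4/2$. They also proved that subword reversing can take $\Omega(\ell^4)$ steps on words of length $\ell$, and conjectured that this is optimal, although their upper bound was exponential. We make both results sharp. We determine the largest distance over all permutations exactly. We show that the worst-case reversing complexity of reduced words is $\Theta(\ell^6)$ in terms of length and $\Theta(n^7)$ in terms of $n$, and that it is $\Theta(\ell^{7/2})$ for equivalent reduced words. For arbitrary positive braid words we obtain a polynomial bound independent of $n$.

## 1. Introduction

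For reduced words $u,v$ of the same permutation, $\operatorname{dist}(u,v)$ is the least number of braid moves that transform $u$ into $v$. The moves are $s_is_js_i\to s_js_is_j$ for $|i-j|=1$ and $s_is_j\to s_js_i$ for $|i-j|\ge2$.

For any words $u,v$, *subword reversing* rewrites $\bar uv$ by the rules
$$\bar s_is_j\to s_js_i\bar s_j\bar s_i\ \ (|i-j|=1),\qquad \bar s_is_j\to s_j\bar s_i\ \ (|i-j|\ge2),\qquad \bar s_is_i\to\epsilon$$
until it reaches a word $v'\,\overline{u'}$. Here $\bar u$ is the formal inverse of $u$. The *reversing complexity* $\operatorname{compl}(u,v)$ counts the steps of the first two kinds.

### Previous results

**Distance.** Autord and Dehornoy [1, Prop. 1] placed the largest distance in $S_n$ asymptotically between $n^4/8$ and $n^4/2$. Reiner and Roichman [7] showed that for the longest permutation $w_0$ the largest distance is $\binom n3+3\binom n4$.

For general $w$, let $L_2(w)$ consist of the *triangles* (triples of pairwise inverted elements) and the pairs of disjoint inversions of $w$. Let $N_p(w)$ count the occurrences of a pattern $p$. Reiner and Roichman conjectured that $\operatorname{dist}(u,v)\le|L_2(w)|$. Gaetz and Gao [6] strengthened the conjectured bound to $|L_2(w)|-N_{3412}(w)$. Dahlberg and Kim [3] proved the first conjecture for several families, including the 231-avoiding and the 312-avoiding permutations. The best bound of this form that I know for all $w$ is $2|L_2(w)|$, which follows from the geodesic property of the normal form (Lemma 3 below; cf. [2, 7]).

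**Reversing.** The best bounds I know are the lower bound of order $\ell^4$ in [1, Prop. 2] and the upper bound $O(9^\ell)$ in [1, §2.3]. Autord and Dehornoy conjectured the upper bounds $O(\ell^4)$ [1, §2.4] and $O(n^2\ell)$ [1, Conj. 2.6]. They asked whether the complexity can be more than quadratic for equivalent reduced words [1, Question 2.8]. See also [5, Question 4.5].

### New results

Put $P(w)=N_{2431}(w)+N_{3241}(w)+N_{4132}(w)+N_{4213}(w)$.

**Theorem 1.** Any two reduced words $u,v$ of any $w\in S_n$ satisfy
$$\operatorname{dist}(u,v)\le |L_2(w)|-N_{3412}(w)+\tfrac12P(w)\le\tfrac32|L_2(w)|.$$
In particular, the Gaetz–Gao conjecture holds whenever $P(w)=0$. Moreover, the largest distance over **all** $w\in S_n$ is exactly $\binom n3+3\binom n4$, and for $n\ge3$ it is attained only at $w_0$.

**Theorem 2.** The following hold for large $n$ and $\ell$, with absolute implied constants.

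(a) For $\ell\le\binom n2$, the maximum of $\operatorname{compl}(u,v)$ over reduced words in $S_n$ of length at most $\ell$ is
$$\Theta\big(\ell\cdot\min(n,\ell)^5\big).$$
It is therefore $\Theta(\ell^6)$ when $n$ is unrestricted, and $\Theta(n^7)$ when $\ell$ is unrestricted.

(b) Over pairs of *equivalent* reduced words, the maximum is $\Theta(n^7)$ in $S_n$, and $\Theta(\ell^{7/2})$ for length at most $\ell$.

(c) Arbitrary words of length at most $\ell$, reduced or not, satisfy $\operatorname{compl}(u,v)=O(\ell^9)$, independently of $n$.

Theorem 2 disproves the quartic conjecture. It disproves the $O(n^2\ell)$ conjecture even for equivalent words, and it answers Question 2.8 of [1] with the exact exponent.

Two problems are not settled here: the conjectures of [6, 7] when $P(w)>0$, and the exact exponent for non-reduced words, which now lies between 6 and 9.

## 2. Conventions

We start with strands $1,\dots,n$ arranged from left to right. The letter $s_i$ swaps the strands in positions $i$ and $i+1$. The *name* of an occurrence of a letter is the pair $ab$ of strands that it swaps. We write $w(a)$ for the final position of strand $a$.

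A word is reduced if and only if no name is repeated. In that case its names form the inversion set $\operatorname{Inv}(w)$, and just before each crossing the smaller strand is on the left.

We use two standard facts.

**(F1)** The weak order, given by inclusion of inversion sets, is a lattice. If each inversion $a<b$ is regarded as an arrow $a\to b$, then $\operatorname{Inv}(g\vee h)$ is the transitive closure of $\operatorname{Inv}(g)\cup\operatorname{Inv}(h)$ [8].

**(F2)** Reversing $\bar uv$ terminates in a word $v'\,\overline{u'}$, and its diagram does not depend on the order of the steps. If $u,v$ are reduced words for $g,h$, then $uv'$ and $vu'$ are reduced words for $g\vee h$. See [4] and [1, §2.1].

The reversing diagram is a rectangle with left side $u$, top $v$, bottom $v'$ and right side $u'$. The three rules give hexagons, squares and trivial tiles, and $\operatorname{compl}(u,v)$ counts the hexagons and squares. Exchanging $u$ and $v$ transposes the diagram.

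The diagram has one *row* for each letter of $u$ and one *column* for each letter of $v$. A row and a column meet in a *cell*, which is the reversing diagram of its own left and top words. For reduced $u,v$, each corner of a cell is the join of the corresponding prefixes of $u$ and $v$, by (F2).

## 3. Proof of Theorem 1

A reduced word of $w$ *orients* each element of $L_2(w)$ in one of two ways. Two disjoint inversions occur in one of two orders. The inversions of a triangle $a<b<c$ occur in the order $ab,ac,bc$ or in the reverse order.

Let $\operatorname{sep}(u,v)$ count the elements oriented differently by $u$ and $v$. A braid move changes exactly one orientation, so $\operatorname{dist}\ge\operatorname{sep}$ [1, Prop. 1.7].

Let $r_1$ be the normal word of $w$ from [1]. It moves strands $2,3,\dots,n$ leftwards in turn, so it lists the inversions $aa'$ (with $a<a'$) by weakly increasing $a'$. The following lemma is essentially known [2, 7].

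**Lemma 3.** Every reduced word $u$ of $w$ satisfies $\operatorname{dist}(u,r_1)=\operatorname{sep}(u,r_1)$.

*Proof.* We use induction on $n$, and may assume that strand $n$ moves. Write $u=u_0\,s_{n-1}\cdots s_i\,u_1$, where $u_0$ does not move strand $n$ and $i$ is minimal.

Suppose $u_1$ begins with $s_j$. Then $j\ne i-1$ by minimality, and $j\ne i$ because $u$ is reduced.

- If $j<i-1$, commute $s_j$ leftwards through $s_{n-1}\cdots s_i$.
- If $j>i$, move it leftwards through this factor by commutations and one move $s_js_{j-1}s_j\to s_{j-1}s_js_{j-1}$.

Each move puts a crossing not involving $n$ before crossings involving $n$, as in $r_1$. So each move decreases $\operatorname{sep}(\cdot,r_1)$ by one. Repeat until $u_1$ is empty, and then apply induction to $u_0$. ∎

Left–right reflection and reversal of words give three more words with the same property. The word $r_2$ lists the inversions $aa'$ by decreasing $a$, the word $r_3$ by decreasing $w(a)$, and the word $r_4$ by increasing $w(a')$.

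Gaetz and Gao [6] used such words, together with pattern counting, to prove a lower bound. We instead average over the routes through them, extending the two-route argument of [7, Prop. 3.12]:
$$\operatorname{dist}(u,v)\le\frac14\sum_{i=1}^4\big(\operatorname{sep}(u,r_i)+\operatorname{sep}(v,r_i)\big).\tag{1}$$

Fix $u$. For $\lambda\in L_2(w)$, let $\delta(\lambda)$ count the indices $i$ for which $r_i$ and $u$ orient $\lambda$ differently. For a triangle $a<b<c$, the words $r_1,r_3$ put $ab$ first and $r_2,r_4$ put $bc$ first. Hence $\delta=2$ for every triangle.

Group the pairs of disjoint inversions by their four strands, renumbered $1,2,3,4$. For each pair $(\alpha,\beta)$, the table lists all patterns in which both are inversions. The number in parentheses counts the $r_i$ that put $\alpha$ before $\beta$.

| $(\alpha,\beta)$ | Patterns |
|---|---|
| $(12,34)$ | 2143 (2), 3142 (2), 4231 (2), 4321 (2), 3241 (1), 4132 (3) |
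| $(13,24)$ | 2413 (2), 3412 (2), 4231 (2), 4321 (2), 3421 (1), 4312 (3) |
| $(23,14)$ | 4321 (2), 2431 (3), 4213 (3), 3421 (3), 4312 (3), 3412 (4) |

An entry (2) gives $\delta=2$. For the other entries, write $\prec$ for the order of names in $u$.

- Each of 2431, 3241, 4132, 4213 contains one pair, and it has $\delta\le3$.
- In 3412, the order $23\prec13\prec14$ is forced, so $\delta(23,14)=0$.
- In 4312, both pairs have $\delta\in\{1,3\}$. If both values were 3, then $24\prec13$ and $14\prec23$. Strands 3 and 4 do not cross, so also $13\prec14$ and $23\prec24$. These relations form a cycle. Hence the two values sum to at most 4.
- In 3421, two values 3 would likewise give $13\prec24$ and $14\prec23$. Strands 1 and 2 do not cross, so $24\prec14$ and $23\prec13$. This is again a cycle, so the sum is at most 4.

Therefore
$$\sum_i\operatorname{sep}(u,r_i)=\sum_\lambda\delta(\lambda)\le2|L_2(w)|-2N_{3412}(w)+P(w).$$
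The same holds for $v$, so (1) gives the first inequality of the theorem. The second follows from $P(w)\le|L_2(w)|$.

Each set of four strands contributes at most 3 to $|L_2(w)|+\frac12P(w)$, since those counted by $P$ contribute only $3/2$. Each triple contributes at most 1, and some triple contributes 0 if $w\ne w_0$ and $n\ge3$. Finally, two reduced words of $w_0$ are at distance $\binom n3+3\binom n4$ [1, 7]. ∎

## 4. The structure of one row

Let $u,v$ be reduced, and let $w$ be their join. Fix a letter $s=s_p$ of $u$, preceded by the prefix $u_0$. Let $t_1\cdots t_m$ be the top word of its row. By (F2), $u_0t_1\cdots t_m$ is reduced.

Let $g_\tau$ be the arrangement of strands after $u_0t_1\cdots t_\tau$, and put $V_0=s$. *Step $\tau$* reverses $\overline{V_{\tau-1}}\,t_\tau$, and we call its right side $V_\tau$. The row consists of these $m$ steps.

The names in $V_\tau$ are read starting from $g_\tau$. By (F2), applied to $u_0s$ and $u_0t_1\cdots t_\tau$, they belong to $\operatorname{Inv}(w)$.

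Colour the first $p$ strands of $g_0$ *red* and the others *blue*. Let $a_0$ be the last red strand and $b_0$ the first blue strand of $g_0$, so that $s$ has name $a_0b_0$.

The *window* at time $\tau$ consists of the strands from $a_0$ to $b_0$ inclusive in $g_\tau$. It is empty once $a_0$ and $b_0$ have crossed. A pair $ab$ is *pending* if $a$ is red, $b$ is blue, both are in the window, and $a$ is to the left of $b$.

No pair crosses twice in the top word. Hence $t_\tau$ cannot swap a blue strand with a red strand on its right. Nor can it swap $a_0$ with a red strand on its right, or $b_0$ with a blue strand on its left. So each step has one of four types.

- **(N)** Neither strand of $t_\tau$ is in the window.
- **(D)** The name of $t_\tau$ is a pending pair.
- **(R)** Both strands are red, and the right one is in the window. The right one is the *pivot* and the left one is the *mover*.
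- **(B)** Both strands are blue, and the left one is in the window. The left one is the *pivot* and the right one is the *mover*.

A strand enters the window only as a mover with pivot $a_0$ or $b_0$. A pending pair stays pending until its two strands cross.

Define *weights* as follows. Start with $\rho(a_0)=\rho(b_0)=0$. At a step $\tau$ of type (R) or (B), set
$$\rho(\text{mover}):=\rho(\text{pivot})-2^{-\tau}.$$

**Lemma 4.**

(i) The names in $V_\tau$ are exactly the pending pairs $ab$ at time $\tau$, in strictly increasing order of $\rho(a)+\rho(b)$.

(ii) Step $\tau$ has at most $(1+d_\tau)|V_{\tau-1}|$ nontrivial tiles. Here $d_\tau$ is the number of pending pairs containing the pivot, and $d_\tau=0$ for types (N) and (D).

(iii) If two disjoint names occur in opposite orders in $V_{\tau-1}$ and $V_\tau$, then step $\tau$ contains a square with these two names.

*Proof.* Statement (i) holds for $\tau=0$. Assume it for $V=V_{\tau-1}$. Then every letter of $V$ swaps a red strand with a blue strand on its right.

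*Type (N).* The letter $t_\tau$ commutes with every letter of $V$, and nothing changes.

*Type (D).* Let $ab$ be the name of $t_\tau$. Since $a$ and $b$ are adjacent, neither can move in $V$ before they cross each other. So $t_\tau$ commutes with the letters preceding $ab$, and then cancels with $ab$. The list of names loses exactly $ab$, and so does the set of pending pairs.

*Type (R).* Let $a$ be the mover and $a'$ the pivot. We push $t_\tau$ down through $V$, one letter at a time. After any prefix of $V$, the strands from $a$ to $a'$ read
$$a,\ b_1,\dots,b_e,\ a',$$
where the $b_j$ are blue and $0\le e\le d_\tau$. Let $i$ be the position of $a$. We claim that the current horizontal word is $s_is_{i+1}\cdots s_{i+e}$, with names $ab_1,\dots,ab_e,aa'$.

This holds initially, with $e=0$. The next letter of $V$ swaps a red strand with a blue strand on its right, so there are only three cases.

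1. It involves none of the displayed strands. It then produces $e+1$ squares and is output on the right unchanged.
2. It is $s_{i+e+1}$, with name $a'b$. It produces $e$ squares and one hexagon. The horizontal word becomes $s_i\cdots s_{i+e+1}$, and the output on the right has names $ab,\ a'b$.
3. It is $s_i$, with name $ab_1$. It cancels the first horizontal letter, and nothing is output.

The claim persists in each case, and (ii) follows.

Thus $V_\tau$ is obtained from $V$ by deleting all names $ab$, if there are any, and inserting $ab$ immediately before each $a'b$. The resulting names are the new pending pairs. All old weights are multiples of $2^{-(\tau-1)}$, so the new weight of $a$ also places $ab$ immediately before $a'b$. This proves (i).

An order change between disjoint names must involve some $ab$ and a letter lying between $a'b$ and $ab$ in $V$. That letter is processed while $ab$ belongs to the horizontal word, so the two meet in a square. This proves (iii).

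*Type (B)* is the mirror image of type (R). ∎

A red strand other than $a_0$ in the window has already crossed $a_0$, and similarly for blue strands. This gives the following.

**Observation 5.** If a red mover $a$ has pivot $a'\ne a_0$, then $a<a'<a_0$, and both $aa'$ and $a'a_0$ are names in $t_1\cdots t_m$. If a blue mover $b$ has pivot $b'\ne b_0$, then $b_0<b'<b$, and both $b_0b'$ and $b'b$ are such names.

By transposition, this whole section also applies to a column. In that case $t_1\cdots t_m$ is the left side of the column, and the words $V_\tau$ are horizontal.

## 5. The upper bound

**Proposition 6.** Let $u,v$ be reduced words whose join has $L$ inversions and $T$ triangles. Then
$$\operatorname{compl}(u,v)\le\min(|u|,|v|)\,L\,(L+T)\le2\min(|u|,|v|)\,L^{5/2}.$$

*Proof.* In each row we have $m\le L$ and $|V_\tau|\le L$.

At a step of type (R), with mover $a$ and pivot $a'$, each pending pair $a'b$ yields a triangle $\{a,a',b\}$ of the join. Indeed, $aa'$ names $t_\tau$, while $ab$ and $a'b$ occur in $V_\tau$. The same holds for type (B). Such a triangle determines $\tau$, because its only monochromatic pair is the name of $t_\tau$. Hence $\sum_\tau d_\tau\le T$.

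By Lemma 4(ii), each row has at most $L(L+T)$ nontrivial tiles. The same holds for each column, which gives the first inequality.

For the second, the adjacency matrix $A$ of the inversion graph satisfies $6T=\operatorname{tr}A^3\le(\operatorname{tr}A^2)^{3/2}=(2L)^{3/2}$. So $T\le L^{3/2}$. ∎

## 6. The lower bound

**Proposition 7.** For all $k\ge2$ and $r\ge1$, there are reduced words $u,v$ of length $4kr$ on $5k+4r$ strands with
$$\operatorname{compl}(u,v)\ge rk\,(2k-3)\binom k2^2.$$

We construct a diagram in which $rk$ different cells each contain at least $(2k-3)\binom k2^2$ squares.

### The words

Divide the strands, from left to right, into nine consecutive blocks
$$X,\ E,\ Z,\ F,\ C,\ E',\ Z',\ F',\ Y.$$
The blocks $X,Z,C,Z',Y$ have $k$ strands each, numbered **from left to right** ($x_1,\dots,x_k$, and so on). The blocks $E,F,E',F'$ have $r$ strands each, numbered **from right to left**.

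We specify the words by their names. Put $u=u^{(1)}u^{(2)}\cdots u^{(r)}$ and $v=v^{(r)}\cdots v^{(2)}v^{(1)}$, where
$$u^{(q)}=(f_qc_1)\cdots(f_qc_k)\cdot(f'_qy_1)\cdots(f'_qy_k)\cdot(e_qz_1)(e'_qz'_1)\cdots(e_qz_k)(e'_qz'_k),$$
$$v^{(q)}=(x_ke_q)\cdots(x_1e_q)\cdot(c_ke'_q)\cdots(c_1e'_q)\cdot(z'_kf'_q)(z_kf_q)\cdots(z'_1f'_q)(z_1f_q).$$

In $u^{(q)}$, each of $e_q,f_q,e'_q,f'_q$ moves rightwards across the next block. In $v^{(q)}$, each of them moves leftwards across the preceding block. Every listed crossing is between adjacent strands, and no name repeats. So $u$ and $v$ are reduced words of length $4kr$. We label rows and columns by the names of their letters.

Every arrow of $u$ or $v$ goes from one block to the next. By (F1), a pair is inverted at a corner of a cell exactly when it is joined by a directed path of arrows from the two corresponding prefixes. This has two consequences.

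**(A)** Two strands of the same block never cross.

**(B)** The top word of a row has no name in $F'\times Y$, because these inversions depend only on the prefix of $u$. Likewise, the left side of a column has no name in $X\times E$.

Fix $1\le q\le r$ and $1\le i\le k$. Let $K$ be the cell in row $e'_qz'_i$ and column $z_if_q$, and let $H$ be its top word.

### Step 1: the corners of $K$

At the top-left corner of $K$, the available arrows are:

- all arrows $X\to e_a$ and $C\to e'_a$ with $a\ge q$;
- all arrows $e_a\to Z$ and $e'_a\to Z'$ with $a<q$, together with $e_q\to z_j$ for $j\le i$ and $e'_q\to z'_j$ for $j<i$;
- all arrows $Z\to f_a$ and $Z'\to f'_a$ with $a>q$, together with $z_j\to f_q$ for $j>i$ and $z'_j\to f'_q$ for $j\ge i$;
- all arrows $f_a\to C$ and $f'_a\to Y$ with $a\le q$.

The top-right corner has the additional arrow $z_i\to f_q$. The bottom-left corner instead has the additional arrow $e'_q\to z'_i$.

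At these three corners, a path from $X$ to $C$ must have the form $x\to e_q\to z_j\to f_q\to c$. Such paths exist only at the top-right corner, where they exist for all $x$ and $c$. Similarly, paths from $C$ to $Y$ exist only at the bottom-left corner, where they exist for all $c$ and $y$. Hence:

**(C)** The word $H$ contains every name in $X\times C$, and no name in $C\times Y$ or $X\times Y$. The left word of $K$ contains every name in $C\times Y$.

At the top-left corner, each strand outside $C$ is inverted with all of $C$ or with none of it. So $C$ occupies consecutive positions there.

### Step 2: the order of the letters in $H$

Apply Section 4 to the column $z_if_q$, down to the top of $K$. Here $a_0=z_i$ and $b_0=f_q$, the block $X$ is red, and $C$ is blue. By (C) and Lemma 4(i), all strands of $X\cup C$ have entered the window by then.

By Observation 5 and (A), a pivot for $x\in X$ other than $z_i$ would lie in $E$. This is excluded by (B). A pivot for $c\in C$ other than $f_q$ would lie in a block strictly between $F$ and $C$, and there is none. Therefore
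$$\rho(x)=-2^{-\tau(x)},\qquad\rho(c)=-2^{-\tau(c)},$$
where $\tau(x)$ and $\tau(c)$ are the indices of the names $xz_i$ and $f_qc$ along the left side of the column.

The name $f_qc_j$ occurs in row $f_qc_j$. The names $xz_i$ all occur in the later row $e_qz_i$, since $X\to e_a$ is available only for $a\ge q$. Using (A), we get
$$\tau(c_1)<\dots<\tau(c_k)<\tau(x_k)<\dots<\tau(x_1).$$

A finite signed sum of distinct powers of 2 has the sign of its largest term. So Lemma 4(i) shows that, for $x<x'$ in $X$, the word $H$ contains the subsequence
$$(x'c_1),\ (xc_1),\ (x'c_2),\ (xc_2),\ \dots,\ (x'c_k),\ (xc_k).\tag{2}$$

All letters of $H$ are red–blue crossings for this column. So each $x$ meets blue strands in their left-to-right order. Since $C$ occupies consecutive positions at the start of $H$, we obtain:

**(D)** For $x\in X$ and $j<k$, no letter of $H$ between $xc_j$ and $xc_{j+1}$ involves $x$.

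### Step 3: counting squares

Now apply Section 4 to the row $e'_qz'_i$, with its own colours and weights. Here $a_0=e'_q$ and $b_0=z'_i$, the blocks $X$ and $C$ are red, and $Y$ is blue. Write $\sigma(\alpha)$ for the index of a name $\alpha$ in the top word of this row.

By Observation 5 and (A), the only possible pivot for $c\in C$ is $e'_q$. A pivot for $y\in Y$ other than $z'_i$ would lie in $F'$, which is excluded by (B). So throughout $K$,
$$\rho(c)=-2^{-\sigma(ce'_q)},\qquad\rho(y)=-2^{-\sigma(z'_iy)}.$$

The name $ce'_q$ occurs in column $ce'_q$. The names $z'_iy$ all occur in the later column $z'_if'_q$, since $f'_a\to Y$ is available only for $a\le q$. That column immediately precedes $K$. Thus
$$\sigma(c_ke'_q)<\dots<\sigma(c_1e'_q)<\sigma(z'_iy_1)<\dots<\sigma(z'_iy_k),\tag{3}$$
and all these indices precede those of the letters of $H$.

By (C), all pairs $cy$ are pending throughout $K$. Each letter $xc_j$ is therefore a step of type (R), and it sets
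$$\rho(x)=\rho(c_j)-2^{-\sigma(xc_j)}.$$
For $j<k$, this weight is unchanged until $xc_{j+1}$, by (D). After $xc_1$, all pairs $xy$ with $y\in Y$ are pending, and by (C) they remain so throughout $K$.

Fix $x<x'$ in $X$ and $y<y'$ in $Y$. By Lemma 4(i), the order of the disjoint names $xy$ and $x'y'$ in the vertical word is given by the sign of
$$\Delta=\rho(x)+\rho(y)-\rho(x')-\rho(y').$$

Let $1\le j<k$. Just after the letter $xc_j$, both $x$ and $x'$ last moved with pivot $c_j$. The terms $\rho(c_j)$ cancel, and (3) gives
$$\Delta=-2^{-\sigma(z'_iy)}+2^{-\sigma(z'_iy')}-2^{-\sigma(xc_j)}+2^{-\sigma(x'c_j)}<0.$$
Just after the letter $x'c_{j+1}$, we have instead
$$\Delta=2^{-\sigma(c_{j+1}e'_q)}-2^{-\sigma(c_je'_q)}-2^{-\sigma(z'_iy)}+2^{-\sigma(z'_iy')}-2^{-\sigma(xc_j)}+2^{-\sigma(x'c_{j+1})}>0.$$
In both sums the powers are distinct and the first term dominates.

By (2), the sign of $\Delta$ changes at least $2k-3$ times within $K$. By Lemma 4(iii), $K$ contains at least $2k-3$ squares with names $\{xy,x'y'\}$.

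The $\binom k2^2$ choices of $x<x'$ and $y<y'$ give different pairs of names. The $rk$ choices of $(q,i)$ give different cells. This proves Proposition 7. ∎

## 7. Proof of Theorem 2

Reversing introduces no new generators. So if two reduced words together use at most $2\ell$ generators, their join has length
$$L\le\binom{2\ell+1}2.\tag{4}$$

**(a)** Put $\mu=\min(n,\ell)$. By (4) and $L\le\binom n2$, we have $L=O(\mu^2)$. Proposition 6 gives the upper bound $O(\ell\mu^5)$.

For the lower bound, apply Proposition 7 with
$$k=\lfloor\mu/9\rfloor,\qquad r=\min\big(k,\lfloor\ell/(4k)\rfloor\big).$$
Then $r\ge1$, $5k+4r\le n$ and $4kr\le\ell$. Since $\ell\le\mu^2$, we also have $kr=\Omega(\ell)$. The complexity is therefore $\Omega(\ell\mu^5)$.

**(b)** For equivalent reduced words of length at most $\ell$, we have $L\le\ell$. Proposition 6 gives $O(\ell^{7/2})$, and hence $O(n^7)$ in $S_n$.

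Conversely, take the words of Proposition 7 with $r=k=\lfloor n/9\rfloor$. Extend each of them on the right to a reduced word of $w_0\in S_n$. The new reversing diagram contains the old one. So these equivalent words, of length $\binom n2$, have complexity $\Omega(n^7)$. Choosing the largest $n$ with $\binom n2\le\ell$ gives $\Omega(\ell^{7/2})$.

**(c)** Single letters are reduced. By (F2), reversing two reduced words outputs two reduced words. By induction over the cells, every cell has reduced left and top words, even when $u$ and $v$ are not reduced.

These two words use at most $2\ell$ generators. By (4), they and their join have length $O(\ell^2)$. Proposition 6 then bounds the number of nontrivial tiles in each cell by $O(\ell^7)$. There are at most $\ell^2$ cells, so the total is $O(\ell^9)$. ∎
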